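# Invariant measures from sparse times: the exact scope of the almost-invariance criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznea, Cîmpean and Röckner proved that a Markovian semigroup has a nonzero finite invariant measure $\nu\ll m$ if and only if $m$ is almost invariant, either at all times or in Cesàro mean. We determine exactly which sets of times, and more generally which families of time averages, can be used in this criterion. The answer is a combinatorial condition involving sets of Banach density zero. For every admissible family of averages over integer times, we also compute the associated index. In particular, almost invariance at prime times alone, or at square times alone, suffices. In contrast, almost invariance of the averages over the primes, or over the squares, does not.

## 1. Introduction

Throughout, $(E,\mathcal B,m)$ is a probability space and $\|\cdot\|$ is the $L^1$, $\ell^1$ or total variation norm.

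A *Markov operator* is a positive, integral-preserving linear operator $T$ on $L^1(m)$. An *invariant density* is a nonzero $\rho\ge0$ in $L^1(m)$ with $T\rho=\rho$. For a probability measure $\kappa$ on $\mathbb N_0$, put $T_\kappa=\sum_n\kappa(n)T^n$.

In continuous time we assume one of the two hypotheses of [BCR]:

- **(A1)** $(P_t)$ is a strongly continuous Markovian semigroup on $L^p(m)$ for some $p\ge1$.
- **(A2)** $(P_t)$ is a measurable Markovian transition function with $mP_t\ll m$ for all $t>0$.

We take $P_0=I$. The adjoints $T_t=P_t^*$ are Markov operators on $L^1(m)$ [BCR, Lemma 2.1]. For a probability measure $\kappa$ on $[0,\infty)$, let $T_\kappa f$ be the density of the measure $A\mapsto\int(\int_AT_tf\,dm)\,\kappa(dt)$. By Fubini's theorem, $T_\kappa T_{\kappa'}=T_{\kappa*\kappa'}$.

In either setting, the *index* of a nonempty family $\mathcal K$ of such measures is
$$c(\mathcal K)=\lim_{\varepsilon\downarrow0}\ \sup_{m(A)\le\varepsilon}\ \sup_{\kappa\in\mathcal K}\int_AT_\kappa1\,dm .$$
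A set of times $S$ is identified with the family $\{\delta_s:s\in S\}$.

The inequality $c(\mathcal K)<1$ expresses *almost invariance along $\mathcal K$*. It says that $\int_AT_\kappa1\,dm\le\delta+\phi(A)$ for all $\kappa\in\mathcal K$ and $A\in\mathcal B$, where $\delta<1$ and $\phi(A)\to0$ as $m(A)\to0$.

### Known results

The main theorem of [BCR] (Theorem 2.4) states that an invariant density exists if and only if $c(\mathcal K)<1$. There $\mathcal K$ is either the set of all positive times, or the family of uniform measures on $[0,t_n]$ with $t_n\uparrow\infty$. Versions for resolvents and for a single operator are also given.

Several related results are known.

- Straube [St] and Socała [So] gave criteria of the same type in discrete time.
- Emel'yanov [Em] proved that an invariant density exists if and only if $\limsup_n\|T^nf-f\|<2$ for some probability density $f$.
- By work of Ito [It], Dean–Sucheston [DS] and Neveu [Ne], a strictly positive invariant density exists if and only if $\inf_n\int_AT^n1\,dm>0$ whenever $m(A)>0$.
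- Krengel's stochastic ergodic theorem gives convergence in measure of the Cesàro means [Kr, §3.4].

These results use all large times, or asymptotically translation-invariant averages. Some restriction on the times is necessary, since infinite measure-preserving transformations can be rigid [BJLR]; see also the recurrent sequences in [EHIP]. For invertible transformations, certain sparse times can be handled by applying the spectral theorem to the Koopman operator. That argument is not available for a general Markov operator.

### New results

For $Z\subset\mathbb Z$, let $d_Z(L)=\max_{a\in\mathbb Z}|Z\cap[a,a+L)|/L$. Call $Z$ *thin* if its upper Banach density $\lim_Ld_Z(L)$ is zero. For a finitely supported $w:\mathbb Z\to[0,\infty)$, put
$$\Phi_\kappa(w)=\|(\kappa*w)\wedge w\|.$$

**Definition.** A family $\mathcal K$ of probability measures on $\mathbb N_0$ is *trapped* if there are a thin set $Z$ and $\delta>0$ with the following property. For every nonempty finite $F\subset\mathcal K$, some nonzero $w\ge0$ with finite support in $Z$ satisfies
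$$\Phi_\kappa(w)\ge\delta\|w\|\qquad(\kappa\in F).$$

For a set of times $S$ one may use indicator functions (Lemma 3). Thus $S$ is trapped if and only if there are a thin $Z$ and $\delta>0$ such that, for each finite $F\subset S$, some nonempty finite $A\subset Z$ satisfies
$$|A\cap(A+s)|\ge\delta|A|\qquad(s\in F).\tag{1}$$

For a Markov operator $T$, choose $\rho\ge0$ with $T\rho=\rho$ and with maximal support $C$, allowing $\rho=0$. Call $N=E\setminus C$ the *null part*. Since $T$ preserves $L^1(C)$, the functions $T^{*n}1_N$ decrease to some $h\le1_N$ with $T^*h=h$. Put
$$\theta(T)=\int h\,dm=\lim_n\int_NT^n1\,dm .$$
This is the mass that is never absorbed in $C$. Clearly $\theta(T)<1$ if and only if $T$ has an invariant density.

**Theorem A.** For a nonempty family $\mathcal K$ of probability measures on $\mathbb N_0$, the following are equivalent.

(a) $\mathcal K$ is not trapped.

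(b) $c(\mathcal K)=\theta(T)$ for every Markov operator $T$ on every probability space.

(c) Every Markov operator with $c(\mathcal K)<1$ has an invariant density.

If $\mathcal K$ is trapped, (c) fails already for an invertible nonsingular map that has no nonzero finite invariant measure at all.

Write $\lfloor\kappa\rfloor$ for the image of $\kappa$ under $t\mapsto\lfloor t\rfloor$, and define $\lfloor\mathcal K\rfloor$ accordingly.

**Theorem B.** Let $\mathcal K$ be a nonempty family of probability measures on $[0,\infty)$. The equivalence
$$c(\mathcal K)<1\iff(P_t)\text{ has a nonzero finite invariant measure }\nu\ll m$$
holds for all $(P_t,m)$ satisfying (A1) or (A2) if and only if $\lfloor\mathcal K\rfloor$ is not trapped. In that case $c(\mathcal K)\ge\theta(T_1)$, with equality if $\sup_{\kappa\in\mathcal K}\kappa((0,r))\to0$ as $r\downarrow0$.

Theorem B contains the theorem of [BCR]. Indeed, if $w$ is supported in $Z$, then $\Phi_\kappa(w)\le\|w\|\sup_a\kappa(Z-a)$, so Cesàro families are not trapped. The set of all times is covered by the next result.

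Call a sequence $(\nu_k)$ of probability measures on $\mathbb N_0$ a *Weyl sequence* if $\hat\nu_k(\alpha)\to0$ for all but countably many $\alpha\in\mathbb T=\mathbb R/\mathbb Z$.

**Corollary C.** If $\limsup_k\nu_k(S)>0$ for some Weyl sequence, then $S$ is not trapped. This applies to $\{Q(n):n\ge1\}$ and $\{Q(p):p\text{ prime}\}$ for every nonconstant integer polynomial $Q$ with $Q(\mathbb N)\subset\mathbb N_0$. It also applies to their subsets of positive relative upper density.

For every $S\subset\mathbb N_0$ that is not trapped, the following hold.

1. Under (A1) or (A2), an invariant density exists if and only if $m$ is almost invariant along $S$.
2. A Markov kernel $P$ on any measurable space has an invariant probability if and only if $\sup_{s\in S}\|\mu P^s-\mu'\|<2$ for some probabilities $\mu,\mu'$.
3. A Markov operator has a strictly positive invariant density if and only if $\inf_{s\in S}\int_AT^s1\,dm>0$ whenever $m(A)>0$.

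**Theorem D.**

1. Every lacunary set of positive integers is trapped.
2. Let $\kappa_k$ be uniform on the first $k$ primes. Then $\{\kappa_k:k\ge1\}$ is trapped. The same holds for the squares.
3. For every $\varepsilon\in(0,1)$ there are a set $S$ that is not trapped and an atomless probability $\sigma$ on $\mathbb T$ such that $\operatorname{Re}\hat\sigma\ge1-\varepsilon$ on $S$.

Almost invariance and mean almost invariance are equivalent in [BCR]. Part 2 shows that they are inequivalent along the primes and along the squares.

Part 3 shows that the Fourier condition in Corollary C is not necessary. For that set $S$ and any Weyl sequence, $(1-\varepsilon)^2\nu_k(S)\le\int|\hat\sigma|^2d\nu_k\to0$.

For Cesàro means, the value $c=\theta$ can be deduced from Krengel's theorem. To my knowledge, the following are new: the characterizations in Theorems A and B, the criteria along sets of Banach density zero for general Markov operators, and parts 2 and 3 of Theorem D.

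## 2. Preliminaries

For nonnegative functions or measures,
$$(a+b)\wedge g\le a\wedge g+b\wedge g,\qquad(a+b)\wedge(a'+b')\ge a\wedge a'+b\wedge b'.\tag{2}$$
If $V$ is linear, positive and mass-preserving, then $V(a\wedge b)\le Va\wedge Vb$, so
$$\|a\wedge b\|\le\|Va\wedge Vb\|.\tag{3}$$
The functional $\Phi_\kappa$ is positively homogeneous and translation invariant. It is superadditive by (2). By (3), $\Phi_\kappa(w*w')\ge\Phi_\kappa(w)$ for every finitely supported probability vector $w'$.

A probability density $u$ satisfies $\int_Au\,dm\le Km(A)+\|(u-K)^+\|$ and $m(u>K)\le1/K$. Hence
$$c(\mathcal K)=\lim_{K\to\infty}\sup_{\kappa\in\mathcal K}\|(T_\kappa1-K)^+\|.\tag{4}$$
Since $u\wedge1\le u\wedge K\le K(u\wedge1)$ for $K\ge1$, it follows that
$$c(\mathcal K)<1\iff\inf_{\kappa\in\mathcal K}\|T_\kappa1\wedge1\|>0.\tag{5}$$

The first lemma is a form of Krengel's theorem. We prove it by the Komlós argument used in [BCR].

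**Lemma 1.** Let $T$ be a Markov operator with null part $N$. Let $g\in L^1_+$ and $M,\varepsilon>0$. There is $\gamma>0$ such that
$$u\ge0,\quad\|u\|\le M,\quad\|Tu-u\|\le\gamma\quad\Longrightarrow\quad\|1_N(u\wedge g)\|\le\varepsilon .$$

*Proof.* Otherwise there is an $L^1$-bounded sequence $u_k\ge0$ with $\|Tu_k-u_k\|\to0$ and $\int_Nu_k\wedge g\,dm>\varepsilon$. By Komlós' theorem [Ko], the Cesàro means $v_k$ of some subsequence converge a.e. to a function $v\in L^1_+$. Concavity and dominated convergence give $\int_Nv\wedge g\,dm\ge\varepsilon$.

Moreover, $v_k\wedge v\to v$ in $L^1$, $\|Tv_k-v_k\|\to0$, and
$$T(v_k\wedge v)\le v_k+|Tv_k-v_k|.$$
Taking a.e. limits along a subsequence gives $Tv\le v$, and hence $Tv=v$. So $v$ vanishes on $N$, a contradiction. ∎

**Lemma 2.** Let $L_1,L_2,\dots$ be positive integers. Let $\mathcal A$ consist of the finite sets $A\subset\mathbb Z$ with $d_A(L_j)\le2^{-j}$ for all $j$. There is a thin set that contains pairwise disjoint translates of the members of any finite list from $\mathcal A$, with repetitions allowed.

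*Proof.* Enumerate $\mathcal A$ as $A_1,A_2,\dots$, listing each member infinitely often. Partition $\mathbb N_0$ into consecutive intervals $J_i$ such that $|J_i|\ge i$ and $J_i$ contains a translate of $A_i$. Let $Z$ be the union of these translates.

Fix $j$. An interval of length $L_j$ far enough to the right meets at most two of the $J_i$, so it contains at most $2^{1-j}L_j$ points of $Z$. Thus $Z$ has upper Banach density at most $2^{1-j}$, for every $j$. ∎

**Lemma 3.**

(i) Subfamilies and finite unions of trapped families are trapped.

(ii) For $n_0\ge1$ and $0<\delta\le1$, the family $\{\kappa:\kappa([0,n_0))\ge\delta\}$ is trapped. In particular, finite families are trapped.

(iii) For sets of times, being trapped is equivalent to the condition stated in (1).

*Proof.* (i) The claim about subfamilies is clear. For finite unions, take the union of the thin sets and add the normalized functions $w$.

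(ii) Take $w=1_{[0,2n_0)}$. Then $\kappa*w\ge\delta$ on $[n_0,2n_0)$.

(iii) If (1) holds, take $w=1_A$. Conversely, let $Z$ and $\delta$ witness that $S$ is trapped. Choose $L_j$ with $d_Z(L_j)\le2^{-j}$, and let $Z'$ be the thin set given by Lemma 2.

Given $F$, approximate the corresponding $w$ by a rational-valued function and rescale. We may then assume that $w$ is integer valued, at the cost of replacing $\delta$ by $\delta/2$. Its level sets $A_i=\{w\ge i\}\subset Z$, $i\ge1$, satisfy
$$\|w\|=\sum_i|A_i|,\qquad\Phi_{\delta_s}(w)=\sum_i|A_i\cap(A_i+s)|.$$
A union of disjoint translates of the $A_i$ inside $Z'$ therefore satisfies (1) with constant $\delta/2$. ∎

## 3. Reduction to an invertible operator

The next proposition is the main step. We split an orbit into a slowly varying part, controlled by Lemma 1, and a part controlled by an invertible operator. That operator is a Banach lattice version of the shift on the tail boundary of a Markov chain; compare [De].

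**Proposition 4.** Let $T$ be a Markov operator with null part $N$, and let $f$ be a probability density. There exist

- a probability space $(Y,\lambda)$,
- an isometric lattice automorphism $U$ of $L^1(\lambda)$,
- a function $\zeta\ge0$ with $\|\zeta\|\le1$, supported in the null part of $U$,

with the following property. For every $\varepsilon>0$ there is $n_0\ge1$ such that, for all probability measures $\kappa$ on $\mathbb N_0$,
$$\|1_N(T_\kappa f\wedge f)\|\le\|U_\kappa\zeta\wedge\zeta\|+\kappa([0,n_0))+3\varepsilon .\tag{6}$$

*Proof.* **Construction.** Let $\mathcal X$ be the space of bounded sequences $x=(x_n)_{n\ge0}$ in $L^1(m)$ such that
$$\Delta_n(x):=\sup_{k\ge0}\|T^kx_n-x_{n+k}\|\longrightarrow0.$$
It is a closed subspace of $\ell^\infty(L^1(m))$, and it contains the sequences tending to zero. For $x\in\mathcal X$ we have $\|x_{n+k}\|\le\|x_n\|+\Delta_n(x)$, so $\|x_n\|$ converges.

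Since $|T^kx_n|\le T^k|x_n|$ and $T$ preserves integrals,
$$\big\|T^k|x_n|-|x_{n+k}|\big\|\le\|x_n\|-\|T^kx_n\|+\Delta_n(x)\le\|x_n\|-\|x_{n+k}\|+2\Delta_n(x).$$
The right side tends to zero uniformly in $k$. Thus $\mathcal X$ is a sublattice.

Its quotient by the sequences tending to zero is a Banach lattice with norm $\lim_n\|x_n\|$. This norm is additive on positive elements. The left shift induces an isometric lattice automorphism $U$ of the quotient, whose inverse is induced by the right shift.

Let $\eta$ be the class of $(T^nf)_n$, so that $\|\eta\|=1$. The closed sublattice generated by $\{U^k\eta:k\in\mathbb Z\}$ is separable and invariant under $U^{\pm1}$. By Kakutani's theorem [Ka], a nonzero separable Banach lattice whose norm is additive on positive elements is lattice isometric to $L^1$ of a probability space. Identify our sublattice with such a space $L^1(Y,\lambda)$. Let $\zeta$ be the restriction of $\eta$ to the null part of $U$.

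Each $U^n\zeta$ is disjoint from every nonnegative fixed point of $U$, because $U$ is a lattice automorphism. So $U_\kappa\zeta$ is supported in the null part, and
$$U_\kappa\zeta\wedge\eta=U_\kappa\zeta\wedge\zeta.\tag{7}$$

**Splitting the orbit.** Let $\xi\ge0$ be a large multiple of a fixed point of $U$ with maximal support. Then $x=(\eta-\xi)^+$ satisfies $\|x-\zeta\|\le\varepsilon$.

Represent $\xi$ by a sequence $(\xi_n)\in\mathcal X$ with $\xi_n\ge0$. Then $x$ is represented by $x_n=(T^nf-\xi_n)^+$, and $T^nf\le\xi_n+x_n$. Since $U\xi=\xi$,
$$\|T\xi_n-\xi_n\|\le\Delta_n(\xi)+\|\xi_{n+1}-\xi_n\|\to0.$$

Take $\gamma$ from Lemma 1, applied to $T$ with $g=f$ and $M=1+\sup_n\|\xi_n\|$. Choose $n_0$ so that $\|T\xi_n-\xi_n\|\le\gamma$ and $\Delta_n(x)\le\varepsilon$ for all $n\ge n_0$. Given $\kappa$, put
$$a=\sum_{n\ge n_0}\kappa(n)\xi_n,\qquad b=\sum_{n\ge n_0}\kappa(n)x_n .$$
Then $\|a\|\le M$ and $\|Ta-a\|\le\gamma$. By (2) and Lemma 1,
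$$\|1_N(T_\kappa f\wedge f)\|\le\kappa([0,n_0))+\varepsilon+\|b\wedge f\|.$$

By (3), for every $k$,
$$\|b\wedge f\|\le\|T^kb\wedge T^kf\|\le\Big\|\Big(\sum_{n\ge0}\kappa(n)x_{n+k}\Big)\wedge T^kf\Big\|+\varepsilon .$$
As $k\to\infty$, the last norm tends to $\|U_\kappa x\wedge\eta\|$, which is at most $\|U_\kappa\zeta\wedge\eta\|+\varepsilon$. Now (7) gives (6). ∎

## 4. Transference to the integers

We next restrict functions to orbits, as in Calderón's transference principle. A truncation makes their supports uniformly thin.

**Proposition 5.** For every Markov operator $T$, every probability density $f$ and every $\delta>0$, the family
$$\{\kappa:\|1_N(T_\kappa f\wedge f)\|\ge\delta\}$$
is trapped.

*Proof.* Apply (6) with $\varepsilon=\delta/9$. Each member of the family satisfies $\kappa([0,n_0))\ge\delta/3$ or $\|U_\kappa\zeta\wedge\zeta\|\ge\delta/3$. By Lemma 3, it suffices to show that
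$$\mathcal K_\beta=\{\kappa:\|U_\kappa\zeta\wedge\zeta\|\ge\beta\}$$
is trapped for each $\beta>0$.

**The thin set.** Put $M_L=L^{-1}\sum_{|k|\le L}U^k$. Then $\|M_L\zeta\|\le3$ and $\|(U-I)M_L\zeta\|\le2/L$. By Lemma 1 applied to $U$, choose $L_j$ with
$$\|(2^jM_{L_j}\zeta)\wedge\zeta\|\le2^{-j}\beta/4\qquad(j\ge1).$$
Let $\mathcal A$ and the thin set $Z$ be given by Lemma 2 for these $L_j$. Define
$$v=\Big(\zeta-\sum_{j\ge1}(2^jM_{L_j}\zeta)\wedge\zeta\Big)^+ .$$
Then $\|v\|\le1$ and $\|\zeta-v\|\le\beta/4$. Hence $\|U_\kappa v\wedge v\|\ge\beta/2$ for all $\kappa\in\mathcal K_\beta$.

For $y\in Y$ and $t\in\mathbb Z$, set $z_y(t)=(U^{-t}\zeta)(y)$ and $v_y(t)=(U^{-t}v)(y)$. The operator $U^{-t}$ preserves lattice operations and commutes with $M_L$. So, for $y$ outside a single null set,
$$v_y(t)>0\quad\Longrightarrow\quad z_y(t)>\frac{2^j}{L_j}\sum_{|k|\le L_j}z_y(t+k)\quad\text{for all }j .$$
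Suppose an interval $I$ of length $L_j$ contains $r\ge1$ points of $\operatorname{supp}v_y$. Summing over these points gives
$$\sum_Iz_y>r\,2^jL_j^{-1}\sum_Iz_y,$$
so $r<2^{-j}L_j$. Thus every finite subset of $\operatorname{supp}v_y$ belongs to $\mathcal A$.

**The function $w$.** Fix a nonempty finite $F\subset\mathcal K_\beta$. For a positive integer $R$, let $w_y=v_y1_{[0,R)}$. Then $\int\|w_y\|\,d\lambda\le R$. For $0\le t<R$,
$$(\kappa*w_y)(t)=\Big(U^{-t}\sum_{n\le t}\kappa(n)U^nv\Big)(y).$$
Consequently, for $R$ large and all $\kappa\in F$,
$$\int\Phi_\kappa(w_y)\,d\lambda\ge\sum_{t=0}^{R-1}\Big(\|U_\kappa v\wedge v\|-\kappa((t,\infty))\Big)>\frac{\beta R}{3}.$$

The integral of the vector $\big(\Phi_\kappa(w_y)-\frac\beta3\|w_y\|\big)_{\kappa\in F}$ therefore has strictly positive coordinates. This integral lies in the closed convex hull of the values taken outside the null set. So some rational convex combination of those values has strictly positive coordinates. Clearing denominators gives points $y_1,\dots,y_l$, possibly repeated, such that
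$$\sum_i\Phi_\kappa(w_{y_i})>\frac\beta3\sum_i\|w_{y_i}\|\qquad(\kappa\in F).$$

Translate each $w_{y_i}$ so that its support lies in $Z$, and let $w$ be the sum of these translates. By superadditivity, $\Phi_\kappa(w)>\frac\beta3\|w\|$ for all $\kappa\in F$. In particular $w\neq0$. ∎

## 5. Proof of Theorem A

**(a)⇒(b).** Write $\theta=\theta(T)$ and fix $\varepsilon>0$. Choose $n_1\ge1$ with $\int_NT^{n_1}1\,dm<\theta+\varepsilon$. Then choose $K$ with
$$\|(T^{n_1}1-K\rho)^+\|<\theta+\varepsilon.\tag{8}$$
Since $T\rho=\rho$, the same bound holds with $n_1$ replaced by any $n\ge n_1$. Put $G=K\rho+\sum_{n<n_1}T^n1$. For all $n$ and $A$,
$$\int_AT^n1\,dm\le\int_AG\,dm+\theta+\varepsilon.$$
Hence $c(\mathcal K)\le\theta$.

Since $\mathcal K$ is not trapped and $h\le1_N$, Proposition 5 with $f=1$ gives
$$\inf_{\kappa\in\mathcal K}\int h\,(T_\kappa1\wedge1)\,dm=0.\tag{9}$$
Also $\int h\,T_\kappa1\,dm=\theta$, because $T^*h=h$. So, for every $K\ge1$,
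$$\|(T_\kappa1-K)^+\|\ge\theta-K\int h\,(T_\kappa1\wedge1)\,dm.\tag{10}$$
Now (4) and (9) give $c(\mathcal K)\ge\theta$.

**(b)⇒(c)** is immediate.

**(c)⇒(a).** Suppose $\mathcal K$ is trapped, with witnesses $Z$ and $\delta$. We use a variant of Furstenberg's correspondence principle.

The set $\mathcal K\subset\ell^1$ is separable, and $|\Phi_\kappa(w)-\Phi_{\kappa'}(w)|\le\|\kappa-\kappa'\|\,\|w\|$. Hence there are finitely supported probability vectors $w_i$ on $Z$ such that
$$\liminf_i\Phi_\kappa(w_i)\ge\delta\qquad\text{for every }\kappa\in\mathcal K.$$

Let $\tau$ be the left shift on $\{0,1\}^{\mathbb Z}$, and let $\Omega$ be the closure of the two-sided orbit of $1_Z$. Put $\Omega_1=\{x\in\Omega:x_0=1\}$. For a measure $\mu$, write $\tau_\kappa\mu=\sum_n\kappa(n)\tau^n_*\mu$.

Let $\mu_i$ be the image of $w_i$ under $t\mapsto\tau^t1_Z$. It is supported in the compact set $\Omega_1$. By (3), $\|\tau_\kappa\mu_i\wedge\mu_i\|\ge\Phi_\kappa(w_i)$.

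Let $\mu$ be a weak limit point of $(\mu_i)$. For probabilities, $\|\alpha\wedge\alpha'\|=1-\frac12\|\alpha-\alpha'\|$, and this quantity is weakly upper semicontinuous. Therefore
$$\mu(\Omega_1)=1,\qquad\|\tau_\kappa\mu\wedge\mu\|\ge\delta\quad(\kappa\in\mathcal K).$$

Put $E=\bigcup_{k\in\mathbb Z}\tau^k\Omega_1$ and $m=\frac13\sum_{k\in\mathbb Z}2^{-|k|}\tau_*^k\mu$. Then, using (3) again,
$$\tfrac12m\le\tau_*m\le2m,\qquad\|\tau_\kappa m\wedge m\|\ge\delta\quad(\kappa\in\mathcal K).\tag{11}$$
By (5), the Markov operator $Tf=d\tau_*(fm)/dm$ has $c(\mathcal K)<1$.

However, $L^{-1}\sum_{k=0}^{L-1}x_k\le d_Z(L)$ for all $x\in\Omega$. So every finite $\tau$-invariant measure vanishes on $\Omega_1$, and hence on $E$. Thus (c) fails. ∎

## 6. Proof of Theorem B

Let $\rho,C,N,h,\theta$ refer to the operator $T_1$. The map $t\mapsto T_t\rho$ has period one, so $\int_0^1T_t\rho\,dt$ is fixed by the semigroup. Thus the semigroup has an invariant density if and only if $\theta<1$.

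Each $T_t\rho$ is fixed by $T_1$, and so vanishes on $N$. It follows that $T_t$ preserves $L^1(C)$. Hence $P_t1_N$ decreases in $t$, and $P_th=h$ for all $t$.

**Sufficiency.** If the semigroup has an invariant density $\rho'$, then (3) gives $\|T_\kappa1\wedge\rho'\|\ge\|1\wedge\rho'\|$. Therefore $c(\mathcal K)\le1-\|1\wedge\rho'\|<1$, for any family $\mathcal K$.

Now assume that $\lfloor\mathcal K\rfloor$ is not trapped. Let $V=\int_0^\infty e^{-t}T_t\,dt$ and $f=V1$. Then $T_sf\le e^sf$, so $T_\kappa f\le e\,T_{\lfloor\kappa\rfloor}f$. Since $V$ commutes with $T_\kappa$ and $V^*h=h$,
$$\int h\,(T_\kappa1\wedge1)\,dm=\int h\,V(T_\kappa1\wedge1)\,dm\le e\,\|1_N(T_{\lfloor\kappa\rfloor}f\wedge f)\|.$$
Proposition 5 for $T_1$ now gives (9), and (10) gives $c(\mathcal K)\ge\theta$. In particular, $c(\mathcal K)<1$ implies that an invariant density exists.

**The value of the index.** We first show that $\{T_tg:r\le t\le b\}$ is uniformly integrable whenever $g\in L^1_+$ and $0<r<b$.

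Fix $\varepsilon>0$. The sets $\{s\in(0,r):\|(T_sg-K)^+\|\le\varepsilon\}$ increase to $(0,r)$ as $K\to\infty$. Choose $K$ so that this set has outer measure at least $r/2$. For $s$ in this set, $t\in[r,b]$ and $A\in\mathcal B$,
$$\int_AT_tg\,dm\le K\int_AT_{t-s}1\,dm+\varepsilon.$$
For fixed $t$ and $A$, the set of $s\in(0,r)$ satisfying this inequality is measurable, so it has measure at least $r/2$. Averaging over it gives
$$\int_AT_tg\,dm\le\frac{2K}r\int_0^b\!\!\int_AT_u1\,dm\,du+\varepsilon.$$
The double integral is a finite measure in $A$ that is absolutely continuous with respect to $m$. This proves uniform integrability.

Now take $n_1$ and $K$ as in (8). For $t\ge n_1$,
$$\int_AT_t1\,dm\le K\int_AT_{t-n_1}\rho\,dm+\theta+\varepsilon.$$
For $0<r<1$, the families $\{T_t\rho:t\ge0\}=\{T_t\rho:1\le t\le2\}$ and $\{1\}\cup\{T_t1:r\le t\le n_1\}$ are uniformly integrable. Hence
$$c(\mathcal K)\le\theta+\varepsilon+\sup_{\kappa\in\mathcal K}\kappa((0,r)).$$
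Letting $\varepsilon,r\downarrow0$ proves the stated equality.

**Necessity.** Suppose $\lfloor\mathcal K\rfloor$ is trapped, and take $(E,m,\tau)$ satisfying (11) for this family. On $E\times[0,1)$, with the measure $m\otimes du$, consider the suspension flow
$$(x,u)\mapsto\big(\tau^{\lfloor u+t\rfloor}x,\ u+t-\lfloor u+t\rfloor\big).$$
At time $t=n+r$, with $n\in\mathbb N_0$ and $0\le r<1$, the image of $m\otimes du$ is
$$\tau^n_*m\otimes1_{[r,1)}du+\tau^{n+1}_*m\otimes1_{[0,r)}du\ \ge\ \tfrac12\,\tau_*^nm\otimes du.$$
So (A2) holds, and (5) and (11) give $c(\mathcal K)<1$. Any finite invariant measure for the flow projects to a $\tau$-invariant measure on $E$, and is therefore zero. ∎

## 7. Proof of Corollary C

Suppose $S$ is nonempty and trapped. Choose sets $A_i\subset Z$ satisfying (1) for finite sets $F_i\uparrow S$. Along a subsequence, the limit
$$\omega(n)=\lim_i\frac{|A_i\cap(A_i+n)|}{|A_i|}$$
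exists for every $n\in\mathbb Z$. The function $\omega$ is positive definite, $0\le\omega\le1$, and $\omega\ge\delta$ on $S$.

For finite $A\subset Z$,
$$\sum_{n=0}^{L-1}|A\cap(A+n)|=\sum_{x\in A}|A\cap(x-L,x]|\le L\,d_Z(L)\,|A|.$$
So the Cesàro means of $\omega$, and hence of $\omega^2$, tend to zero. By the theorems of Herglotz and Wiener, $\omega=\hat\sigma$ for an atomless probability $\sigma$. For any Weyl sequence, dominated convergence gives
$$\delta\,\nu_k(S)\le\int\omega\,d\nu_k=\int\hat\nu_k\,d\sigma\to0.$$
This proves the first assertion.

For irrational $\alpha$, the sequence $\alpha Q(n)$ is equidistributed modulo one by Weyl's theorem. So is $\alpha Q(p)$, with $p$ running through the primes, by the theorem of Vinogradov and Rhin [Rh]. The corresponding empirical measures are therefore Weyl sequences, which gives the examples.

*Statement 1* is a case of Theorem B.

*Statement 2.* For necessity, take $\mu=\mu'$ invariant. For sufficiency, put $m=\sum_{k\ge0}2^{-k-2}(\mu+\mu')P^k$. Then $mP\le2m$, so $P$ induces a Markov operator on $L^1(m)$. Since $\mu,\mu'\le4m$,
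$$\inf_{s\in S}\|mP^s\wedge m\|\ge\tfrac14\inf_{s\in S}\|\mu P^s\wedge\mu'\|>0.$$
Apply (5) and Theorem A.

*Statement 3.* If $\rho>0$ is invariant, then
$$K\int_AT^s1\,dm\ge\int_A\rho\,dm-\|(\rho-K)^+\|.$$
When $m(A)>0$, the right side is positive for large $K$.

Conversely, suppose $m(N)>0$. By Proposition 5 there are $s_i\in S$ with $T^{s_i}1\to0$ in measure on $N$. By Egorov's theorem, a subsequence converges uniformly to zero on some set $A$ of positive measure. The infimum for this $A$ is zero. ∎

## 8. Proof of Theorem D

Call a set *$D$-separated* if its distinct elements differ by at least $D$.

### Part 1: lacunary sets

A lacunary set is a finite union of sequences with $s_{k+1}\ge3s_k$. By Lemma 3, it suffices to treat one such sequence.

Let $Z$ be the set of finite sums of distinct $s_k$, including $0$. The sums that use only indices $k>n$ form a $3^n/2$-separated set, and $Z$ is a union of $2^n$ translates of that set. Hence $Z$ is thin.

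The set $A$ of sums that use only indices $k\le n$ satisfies $|A\cap(A+s_k)|\ge|A|/2$ for all $k\le n$. ∎

### Part 2: averages over primes and squares

We use the sparsity of units and squares modulo a product of many primes. This idea also underlies the divergence theorems in [BM, LV].

**Claim.** For every integer $D\ge2$ there is $k(D)\ge D$ with the following property. For every $k'$ there is a probability vector $w$ whose support is a finite $D$-separated subset of $\mathbb N_0$ containing $0$, and which satisfies
$$\Phi_{\kappa_k}(w)\ge\tfrac14\qquad(k(D)\le k\le k').$$

*Proof of the claim.* Let $q$ be the product of the primes in $(D,y]$. Modulo $q$, the measures $\kappa_k$ converge to a probability $\pi$. For the primes, $\pi$ is uniform on the units, by the prime number theorem in arithmetic progressions. For the squares, $\pi$ is the law of the square of a uniform residue. Let $H=\operatorname{supp}\pi$.

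Fix $d$ with $0<|d|<D$. By the Chinese remainder theorem, $\pi\{a:a+d\in H\}$ is at most
$$\prod_{p\mid q}\Big(1-\frac1{p-1}\Big)\quad\text{for the primes},\qquad\prod_{p\mid q}\frac{p+1}{2p}\quad\text{for the squares}.$$
For the second bound, note that $z^2-x^2=d$ has $p-1$ solutions modulo $p$. Thus $x^2+d$ is a square for at most $(p+1)/2$ values of $x$.

Both products tend to zero as $y\to\infty$, and so does the largest atom of $\pi$. Hence, for large $y$, the set
$$B=\{a\in H\setminus\{0\}:\ a+d\notin H\cup\{0\}\text{ whenever }0<|d|<D\}$$
has $\pi(B)\ge3/4$. The preimage of $B\cup\{0\}$ in $\mathbb Z$ is $D$-separated. Choose $k(D)\ge D$ so that
$$\sum_{a\in B}\min\{\kappa_k(a+q\mathbb Z),\pi(a)\}\ge\tfrac23\qquad(k\ge k(D)).$$

For a positive integer $R$ and $0\le t<Rq$, put $w(t)=1$ if $q\mid t$, and $w(t)=\pi(t\bmod q)$ if $t\bmod q\in B$. Put $w(t)=0$ in all other cases. Then $\|w\|\le2R$, and
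$$(\kappa_k*w)(t)\ge\kappa_k(t+q\mathbb Z)\qquad(\max\operatorname{supp}\kappa_k\le t<Rq).$$
For $R$ large, it follows that $\Phi_{\kappa_k}(w)\ge R/2$ whenever $k(D)\le k\le k'$. Normalizing $w$ proves the claim.

**Combining the scales.** Set $D_1=D_2=2$. Given $D_j$ and $D_{j+1}$, take $w_j$ from the claim with $D=D_j$ and $k'=k(D_{j+1})$. Then put
$$B_j=\operatorname{supp}w_j,\qquad\ell_j=1+\sum_{i\le j}\max B_i,\qquad D_{j+2}=(j+1)\ell_j .$$
For $e\in\{0,1\}$, let $Z_e$ consist of the finite sums $\sum b_i$ over distinct indices $i\equiv e\pmod 2$, with $b_i\in B_i$.

Fix $j\equiv e\pmod 2$, and consider two such sums that use only indices at least $j+2$. If their terms differ last at index $i$, then the sums differ by at least
$$D_i-\ell_{i-2}=(i-2)\ell_{i-2}\ge j\ell_j.$$
So $Z_e$ is covered by $\ell_j$ translates of a $j\ell_j$-separated set, and its upper Banach density is at most $1/j$. Hence $Z=Z_0\cup Z_1$ is thin.

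For even $J$, put
$$W=w_1*w_3*\dots*w_{J-1}+w_2*w_4*\dots*w_J.$$
This function is supported in $Z$ and has norm $2$. It satisfies $\Phi_\kappa(W)\ge\max_{j\le J}\Phi_\kappa(w_j)$ for every $\kappa$. Therefore
$$\Phi_{\kappa_k}(W)\ge\tfrac18\|W\|\qquad(k(2)\le k\le k(D_{J+1})).$$
Since $k(D_{J+1})\to\infty$, the family $\{\kappa_k:k\ge k(2)\}$ is trapped. Lemma 3 handles the finitely many remaining measures. ∎

### Part 3: beyond the Fourier condition

The example is modelled on the noisy hypercube, in which small sets expand although there are many large eigenvalues.

Fix $r\in(1-\varepsilon,1)$ and put $\beta=(1-r)/(1+r)$. Let $p_r(x)=\sum_{n\in\mathbb Z}r^{|n|}e^{2\pi inx}$ be the Poisson kernel. Weissler [We] proved that convolution with $p_r$ is a contraction from $L^p(\mathbb T)$ to $L^q(\mathbb T)$ when $1<p\le q<\infty$ and $r^2\le(p-1)/(q-1)$. By Minkowski's inequality, the same holds for the kernel $W(x)=\prod_{i\le d}p_r(x_i)$ on $\mathbb T^d$. Taking $p=1+r$ and $q=1+1/r$ gives
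$$\iint W(x-y)g(x)g(y)\,dx\,dy\le\|g\|_{1+r}^2\le\Big(\int g\Big)^{1+\beta}\qquad(0\le g\le1).\tag{12}$$

**One stage.** Let $d=2^k$. Take $\alpha\in\mathbb T^d$ with $1,\alpha_1,\dots,\alpha_d$ rationally independent. We claim that for all large $L$, every subset $A$ of an interval of $2L$ integers satisfies
$$\frac1{(2L)^2}\sum_{x,y\in A}W((x-y)\alpha)\le a\Big(a^\beta+\frac1k\Big),\qquad\text{where }a=\frac{|A|}{2L}.\tag{13}$$

This is clear if $a\le1/(k\max W)$. Suppose there were counterexamples with $L\to\infty$, and translate them into $[0,2L)$. By Weyl's theorem, a subsequence of the measures $(2L)^{-1}\sum_{x\in A}\delta_{x\alpha}$ converges weakly to $g\,dx$, where $0\le g\le1$ and $\int g=\lim a>0$. Passing to the limit contradicts (12). This proves (13).

Under the probability $W(x)\,dx$, the variables $\cos2\pi x_i$ are independent with mean $r$. By Chebyshev's inequality, there is $k_0$ such that for $k\ge k_0$ the open set
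$$O_k=\Big\{x\in\mathbb T^d:\frac1d\sum_i\cos2\pi x_i>1-\varepsilon\Big\}$$
has probability greater than $1/2$. By Weyl's theorem, choose $L=L_k\ge k$ so that (13) holds and the set $S_k=\{1\le n\le L:n\alpha\in O_k\}$ satisfies
$$\frac1L\sum_{n\in S_k}W(n\alpha)\ge\frac12.$$

Let $Z$ be thin and let $A\subset Z$ be finite. Each pair $x,y$ with $0<x-y\le L$ lies in some interval $[jL,(j+2)L)$, and these intervals cover each integer twice. Applying (13) to the part of $A$ in each such interval gives
$$\frac12\min_{n\in S_k}|A\cap(A+n)|\le\frac1L\sum_{n=1}^LW(n\alpha)\,|A\cap(A+n)|\le4|A|\Big(d_Z(2L_k)^\beta+\frac1k\Big).$$
The last factor tends to zero as $k\to\infty$. By (1), the set $S=\bigcup_{k\ge k_0}S_k$ is not trapped, whichever vectors $\alpha$ are chosen at the successive stages.

**The measure $\sigma$.** After stage $k$, surround the points $\alpha_i$ by disjoint closed arcs, contained in the arcs of the preceding stage when $k>k_0$. Take them so short that $n\alpha'\in O_k$ whenever $n\in S_k$ and each $\alpha_i'$ lies in the arc around $\alpha_i$. This is possible because $S_k$ is finite and $O_k$ is open.

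For stage $k+1$, choose two points in the interior of each arc, so that the new points together with $1$ are rationally independent.

Let $\sigma$ be a weak limit point of the uniform measures on the points of the successive stages. It gives mass $2^{-k}$ to each arc of stage $k$, so it is atomless. By the choice of the arcs, $\operatorname{Re}\hat\sigma(n)\ge1-\varepsilon$ for every $n\in S$. ∎
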